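\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
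\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}

\title{Nagata Compactification with Perfect Cotangent Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that a separated morphism of homotopy finite presentation
  between quasi-compact and quasi-separated derived or spectral
  algebraic spaces has a compactification that is again of homotopy
  finite presentation. To do so we show that the only obstruction to
  extending a finitely presented spectral structure across a closed
  subset is the class of the cotangent complex in $K_{0}$. The same
  obstruction shows that the analogous form of Zariski's main theorem
  is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Nagata's compactification theorem \cite{Nag,Con,CLO} factors a
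separated morphism of finite presentation as an open immersion followed
by a proper morphism of finite presentation. In derived geometry there
are two versions of this finiteness condition. The weaker one,
\emph{almost} finite presentation, allows finitely many cells in each
dimension. For derived schemes of this kind over a field of
characteristic zero, Gaitsgory and Rozenblyum
\cite[Chapter 5, \S 2]{GR} obtain compactifications from the classical
theorem. The stronger one asks that the algebras involved be compact
objects, which forces the cotangent complex to be perfect. This is the
condition that is needed for descent along arbitrary filtered colimits
of rings, and that holds locally for the moduli stacks of \cite{TV}. We
will call it simply \emph{finite presentation}.

The classical constructions do not respect the stronger condition. The
closure of a smooth variety rarely has a perfect cotangent complex, and
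often no derived structure concentrated on the boundary can repair
this. There is also a warning from noncommutative geometry: answering a
question of To\"en, Efimov \cite{EfComp} found a dg category of finite
presentation that has no smooth and proper compactification.

We will show that in commutative geometry compactifications of finite
presentation always exist. To our knowledge this was not known even
over $\mathbb{C}$. Starting from $X$ and an arbitrary compactification
$Y$, the proof has three steps:
\begin{enumerate}[(1)]
\item We replace the structure sheaf of $Y$ by a finitely presented
  one, at the cost of also changing it over $X$. The change is
  recorded by an augmented algebra on $X$.
\item We cancel this augmented algebra by extending it across the
  boundary. A free algebra extends as soon as its module of generators
  does, and we reduce the general case to the free one. What remains
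  is the problem of extending the cotangent complex of $X$.
\item We solve this linear problem by blowing up the boundary.
\end{enumerate}

Several of the ingredients have well-known origins. The obstruction in
the second step is a nonlinear version of Thomason's criterion for
extending perfect complexes \cite[5.2.2]{TT}. It is also a relative of
Wall's finiteness obstruction \cite{Wall} and of Efimov's version of
that obstruction for dg categories \cite{EfWall}. The first step is a
form of absolute approximation in the style of \cite[Appendix C]{TT},
and we do not claim it as new; we prove it using Mather's mapping torus
trick \cite{Mather}. The third step uses the flattening technique of
Raynaud and Gruson \cite{RG}, which Kerz and Strunk \cite{KS} used in a
similar way to kill classes in negative K-theory.

After recalling the results we need in \S\ref{sec:fin}, we proceed as
follows:
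\begin{itemize}
\item In \S\ref{sec:str} we study the derived structures on a fixed
  classical space, and approximate them without changing them on a
  given open subspace.
\item In \S\ref{sec:open} we lift finite colimits from an open
  subspace, and use this to glue finitely presented structures.
\item In \S\ref{sec:aug} we extend augmented algebras.
\end{itemize}
In \S\ref{sec:obs} and \S\ref{sec:comp} we deduce the following. Here
``space'' means quasi-compact and quasi-separated algebraic space,
modelled either on connective $\mathbb{E}_{\infty}$-rings (the
\emph{spectral case}) or on animated rings (the \emph{animated case}),
and $Y_{0}$ is the classical truncation of $Y$.

\begin{thm}\label{thm:main}
  Let $X \to S$ be a morphism of spaces of finite presentation.
  \begin{enumerate}[(i)]
  \item If $X \to S$ is separated, then it factors as an open
    immersion $X \hookrightarrow \overline{X}$ followed by a proper
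    morphism $\overline{X} \to S$ of finite presentation. If $X$ and
    $S$ are schemes, then $\overline{X}$ can be taken to be a scheme.
  \item Suppose $X$ is open in an $S$-space $Y$ such that
    $Y_{0} \to S_{0}$ is of finite presentation in the classical sense.
    In the animated case, suppose also that $X$ is the non-vanishing
    locus of a section of a line bundle on $Y$. Then the following are
    equivalent:
    \begin{enumerate}[(a)]
    \item There is an $S$-morphism $Y \to Y'$, with $Y'$ of finite
      presentation, that is an isomorphism on classical truncations
      and restricts to an open immersion on $X$.
    \item The class $[L_{X/S}]$ lies in the image of
      $K_{0}(Y) \to K_{0}(X)$.
    \end{enumerate}
  \end{enumerate}
\end{thm}

Part (i) is Theorem~\ref{thm:nagata} and part (ii) is
Theorem~\ref{thm:obs}. Over $\mathbb{Q}$ the two cases agree, so there
the extra hypothesis in (ii) is not needed. Our construction does not
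preserve the Tor-amplitude of the cotangent complex, so it does not
produce quasi-smooth compactifications.

We compute the obstruction in some examples in \S\ref{sec:ex}. A normal
complex surface has a finitely presented derived structure that is
trivial on its smooth locus precisely when it is Gorenstein. Moreover,
there are smooth quasi-affine varieties that are not open in any affine
derived scheme of finite presentation, so that Zariski's main theorem
fails in this setting.

\section{Finiteness Conditions and Perfect Modules}\label{sec:fin}
In this section we fix our conventions and state the results from the
literature that we will use.

\begin{notation}
  A \emph{ring} is a connective $\mathbb{E}_{\infty}$-ring in the
  spectral case and an animated commutative ring in the animated case,
  and $\Sym$ denotes the corresponding free algebra functor. Statements
  apply to both cases unless we say otherwise. Modules and algebras on
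  a space are quasi-coherent, and algebras are connective. We grade
  homologically, and write $K_{0}(Y)$ for the Grothendieck group of
  perfect modules on $Y$. Open subspaces are always quasi-compact.
\end{notation}

\begin{defn}
  A map of rings $A \to B$ is \emph{of finite presentation} if $B$ is a
  compact $A$-algebra. A morphism of spaces is of finite presentation
  if it is \'etale locally of this form.
\end{defn}

\begin{propn}[Lurie]\label{propn:cot}
  Let $A \to B$ be a map of rings with cofibre $C$.
  \begin{enumerate}[(i)]
  \item The map is of finite presentation if and only if $\pi_{0}B$ is
    a finitely presented $\pi_{0}A$-algebra and $L_{B/A}$ is perfect.
  \item If $C$ is $k$-connective with $k \geq 1$, then the fibre of the
    natural map $B \otimes_{A} C \to L_{B/A}$ is $(k+1)$-connective. In
    the spectral case it is $2k$-connective.
  \item Suppose $\pi_{0}A \cong \pi_{0}B$. Then a bounded below
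    $A$-module $M$ is zero, perfect, or locally free of rank one if and
    only if $B \otimes_{A} M$ is.
  \end{enumerate}
\end{propn}
\begin{proof}
  For (i) see \cite[Theorem 7.4.3.18]{HA} and
  \cite[Proposition 3.2.14]{DAG}, for (ii) see
  \cite[Theorem 7.4.3.12]{HA} and \cite[Proposition 25.3.6.1]{SAG}, and
  for (iii) see \cite[\S 2.7.3]{SAG}.
\end{proof}

\begin{remark}\label{rmk:cot}
  It follows from (i) that $S$-spaces of finite presentation are closed
  under finite limits, and that every $S$-morphism between them is of
  finite presentation. It follows from (ii) that $A \to B$ is an
  equivalence if it is an isomorphism on $\pi_{0}$ and $L_{B/A} \simeq 0$.
\end{remark}

\begin{remark}\label{rmk:scallop}
  An \emph{excision square} for $Y$ consists of an open subspace
  $U \subseteq Y$ and an \'etale morphism of spaces $V \to Y$ that is an
  isomorphism over the reduced complement of $U$. We then write
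  $W := U \times_{Y} V$. An \'etale sheaf on $Y$ is the same thing as a
  pair of sheaves on $U$ and $V$ with an equivalence over $W$. By
  \cite[Theorem 3.4.2.1]{SAG}, every space is built from $\emptyset$ by
  finitely many excision squares in which $V$ is affine. In particular,
  every space has finite quasi-coherent cohomological dimension.
\end{remark}

\begin{propn}\label{propn:lim}
  Let $Y$ be the limit of a cofiltered diagram of $S$-spaces
  $Y_{\alpha}$ with affine transition maps.
  \begin{enumerate}[(i)]
  \item If $T \to S$ is of finite presentation, then
    $\colim_{\alpha} \Map_{S}(Y_{\alpha},T) \simeq \Map_{S}(Y,T)$.
  \item The $\infty$-category of finitely presented algebras on $Y$ is
    the colimit of the corresponding $\infty$-categories for the
    $Y_{\alpha}$.
  \end{enumerate}
\end{propn}
\begin{proof}
  If the $Y_{\alpha}$ are affine, then (i) is the functorial
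  characterization of finite presentation (\cite[\S 17.4]{SAG},
  \cite[\S 2.3]{TV}), and (ii) is a formal property of compact objects.
  The general case follows by applying Remark~\ref{rmk:scallop} to one
  of the $Y_{\alpha}$, since filtered colimits commute with pullbacks.
\end{proof}

\begin{propn}\label{propn:perf}
  Let $X \subseteq Y$ be an open subspace, possibly empty, with
  complement $Z$.
  \begin{enumerate}[(i)]
  \item Perfect modules on $Y$ are compact, and every connective module
    supported on $Z$ is a filtered colimit of connective perfect modules
    supported on $Z$.
  \item A perfect module on $X$ extends to a perfect module on $Y$ if
    and only if its class lies in the image of $K_{0}(Y) \to K_{0}(X)$.
  \end{enumerate}
\end{propn}
\begin{proof}
  Modules depend only on the underlying spectral space, and perfect
  modules are compact by Remark~\ref{rmk:scallop}. According to
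  \cite[Theorem 10.3.2.1]{SAG}, the global sections of a compactly
  generated prestable quasi-coherent stack on $Y$ are compactly
  generated by the locally compact objects. We apply this to the stack
  of connective modules supported on $Z$. Locally $Z$ is cut out by
  functions $f_{1},\ldots,f_{r}$; let $K_{m}$ be the Koszul complex on
  their $m$th powers. A module $M$ supported on $Z$ satisfies
  $M \simeq \colim_{m} K_{m}^{\vee} \otimes M$, so every element of
  $\pi_{0}M$ extends to a map $K_{m} \to M$. The $K_{m}$ are therefore
  local compact generators, which gives (i). Part (ii) follows from (i)
  by Neeman's localization theorem \cite{Nee} and Thomason's
  classification of dense subcategories \cite{Tho}.
\end{proof}

We will also use a simple form of patching.

\begin{lemma}\label{lem:patch}
  Let $j \colon X \to Y$ be an open immersion, and call a module $F$ on
  $Y$ \emph{local} if $F \simeq j_{*}j^{*}F$. Suppose $\cR \to \cR'$ is a
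  map of algebras on $Y$ with local fibre.
  \begin{enumerate}[(i)]
  \item Let $M'$ be an $\cR'$-module and $N$ a $j^{*}\cR$-module, with an
    equivalence $j^{*}\cR' \otimes_{j^{*}\cR} N \simeq j^{*}M'$. Then
    $M := M' \times_{j_{*}j^{*}M'} j_{*}N$ satisfies $j^{*}M \simeq N$
    and $\cR' \otimes_{\cR} M \simeq M'$.
  \item Every $\cR$-module $M$ is recovered in this way from $j^{*}M$
    and $\cR' \otimes_{\cR} M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Local modules are closed under colimits and under tensoring with
  arbitrary modules. Hence $M \to \cR' \otimes_{\cR} M$ has local fibre
  for every $M$, which proves (ii). In (i) it is clear that
  $j^{*}M \simeq N$ and that $M \to M'$ has local fibre. The fibre of
  $\cR' \otimes_{\cR} M \to M'$ is then local and vanishes on $X$, so it
  is zero.
\end{proof}

\section{Derived Structures and Cell Attachments}\label{sec:str}
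In this section we introduce derived structures and prove the basic
approximation result for them. From now on we fix a space $S$, a
classical space $Y_{0}$ with a morphism $f \colon Y_{0} \to S_{0}$ of
classical finite presentation, and an open immersion
$j \colon X_{0} \to Y_{0}$ with complement $Z$.

\begin{defn}
  A \emph{structure} on $Y_{0}$ is the structure sheaf $\cA$ of an
  $S$-space whose truncation is identified with $Y_{0}$ over $S_{0}$. We
  regard the structures as a full subcategory of the \'etale sheaves of
  $f^{-1}\cO_{S}$-algebras over $\cO_{Y_{0}}$. A structure is
  \emph{finitely presented} if the corresponding $S$-space is. A
  morphism of structures is an \emph{$X$-equivalence} if it is an
  equivalence over $X_{0}$.
\end{defn}

\begin{remark}\label{rmk:str}
  A structure under $\cA$ is the same thing as a quasi-coherent
  $\cA$-algebra with the same $\pi_{0}$. Since classical truncation
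  preserves limits, structures admit pushouts, coequalizers and filtered
  colimits, given by the corresponding limits of $S$-spaces. These
  commute with restriction along \'etale maps. Finitely presented
  structures are closed under pushouts and coequalizers. They are
  compact by Proposition~\ref{propn:lim}(i), and hence are also compact
  among the structures over a given one.
\end{remark}

\begin{constr}\label{constr:cell}
  Let $\cA \to \cA' \to \cB$ be morphisms of structures, and write
  $\cB/\cA'$ for the cofibre of the second, viewed as an $\cA$-module.
  Let $K$ be a $k$-connective perfect $\cA$-module with $k \geq 1$. A map
  $\phi \colon K \to \cB/\cA'$ amounts to a map $K[-1] \to \cA'$ with a
  null-homotopy in $\cB$, and so it gives a factorization
  \[ \cA' \to \cA'' := \cA' \otimes_{\Sym_{\cA}(K[-1])} \cA \to \cB. \]
  The algebra $\cA''$ is finitely presented over $\cA'$, and $\cA''/\cA'$
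  is $k$-connective. In particular $\pi_{0}\cA' \to \pi_{0}\cA''$ is
  surjective, and hence bijective, so $\cA''$ is a structure. The map
  $\phi$ factors through $\cA''/\cA'$ and therefore becomes null in
  $\cB/\cA''$. If $K$ is supported on $Z$, then $\cA' \to \cA''$ is an
  $X$-equivalence.
\end{constr}

\begin{propn}\label{propn:approx}
  Let $\cA \to \cB$ be an $X$-equivalence of structures. Then $\cB$ is a
  filtered colimit of structures $\cA_{\alpha}$ under $\cA$ such that each
  $\cA \to \cA_{\alpha}$ is an $X$-equivalence of finite presentation.
\end{propn}
\begin{proof}
  Consider all factorizations $\cA \to \cA_{\alpha} \to \cB$ whose first
  map is an $X$-equivalence of finite presentation. They form an
  essentially small $\infty$-category with an initial object and
  pushouts, which is therefore filtered. The $\cA$-module
  $C := \colim_{\alpha} \cB/\cA_{\alpha}$ is $1$-connective and supported
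  on $Z$. Let $K$ be a $1$-connective perfect $\cA$-module supported on
  $Z$. Any map $K \to C$ factors through some $\cB/\cA_{\alpha}$, and so is
  null by Construction~\ref{constr:cell}. Since $C$ is a filtered colimit
  of such modules $K$ by Proposition~\ref{propn:perf}(i), its homotopy
  sheaves vanish.
\end{proof}

Taking $X_{0}$ to be empty, we can apply this to any morphism of
structures. If we do not ask for finiteness, then factorizations are
easy to extend:

\begin{lemma}\label{lem:interp}
  Let $\cA \to \cB$ be a morphism of structures on $Y_{0}$. Every
  factorization $j^{*}\cA \to \cC \to j^{*}\cB$ through a structure on
  $X_{0}$ extends to a factorization through a structure on $Y_{0}$.
\end{lemma}
\begin{proof}
  Form $\cP := \cB \times_{j_{*}j^{*}\cB} j_{*}\cC$ in sheaves of
  (connective) rings. As an $\cA$-module this is the connective cover of
  a quasi-coherent module, so it is a quasi-coherent $\cA$-algebra. The
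  required structure is $\cP \times_{\pi_{0}\cP} \pi_{0}\cA$.
\end{proof}

\section{Lifting Colimits from an Open Subspace}\label{sec:open}
In this section we show that certain finite colimits of structures on
$X_{0}$ can be lifted to $Y_{0}$, and deduce that finitely presented
structures exist. We fix a structure $\cB$ on $Y_{0}$.

\begin{defn}
  Choose $d \geq 0$ such that, \'etale locally on $Y_{0}$, the subspace
  $X_{0}$ is a union of $d+1$ principal open subsets. Then for any
  structure $j_{*}$ takes connective modules to $(-d)$-connective ones.
  We say that a structure $\cA \to \cB$ over $\cB$ is \emph{close} if the
  fibre $I$ of $j^{*}\cA \to j^{*}\cB$ is $(d+1)$-connective. In this case
  we put
  \[ \cA^{\sharp} := \cB \times_{j_{*}j^{*}\cB} j_{*}j^{*}\cA. \]
\end{defn}

\begin{remark}\label{rmk:sharp}
  The fibre of $\cA^{\sharp} \to \cB$ is the $1$-connective $\cA$-module
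  $j_{*}I$. Thus $\cA^{\sharp}$ is a structure and $\cA \to \cA^{\sharp}$
  is an $X$-equivalence. For every structure $\cA'$ over $\cB$, adjunction
  gives
  \[ \Map_{/\cB}(\cA', \cA^{\sharp}) \simeq
    \Map_{/j^{*}\cB}(j^{*}\cA', j^{*}\cA). \]
\end{remark}

\begin{lemma}\label{lem:lift}
  Let $\cA$ and $\cA'$ be finitely presented structures over $\cB$ with
  $\cA'$ close, and let $u \colon j^{*}\cA \to j^{*}\cA'$ be a morphism over
  $j^{*}\cB$. Then there are morphisms
  \[ \cA \xrightarrow{\;v\;} \cA'' \xleftarrow{\;w\;} \cA' \]
  of finitely presented structures over $\cB$ such that $w$ is an
  $X$-equivalence and $j^{*}v \simeq j^{*}w \circ u$.
\end{lemma}
\begin{proof}
  By Remark~\ref{rmk:sharp}, $u$ extends to a morphism
  $\cA \to (\cA')^{\sharp}$ over $\cB$. Apply
  Proposition~\ref{propn:approx} to $\cA' \to (\cA')^{\sharp}$. As $\cA$ is
  compact, the extension factors through a term $\cA''$ of the resulting
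  colimit.
\end{proof}

\begin{defn}
  A structure on $X_{0}$ over $j^{*}\cB$ is \emph{liftable} if it is the
  restriction of a close, finitely presented structure over $\cB$.
\end{defn}

\begin{cor}\label{cor:pushout}
  Liftable structures are closed under pushouts over $j^{*}\cB$.
\end{cor}
\begin{proof}
  Using Lemma~\ref{lem:lift} twice, we can lift a span
  $Q_{1} \leftarrow Q_{0} \to Q_{2}$ of liftable structures to a span of
  finitely presented structures over $\cB$. Its pushout is finitely
  presented. It is also close, because both maps
  \[ Q_{1} \otimes_{Q_{0}} Q_{2} \to j^{*}\cB \otimes_{Q_{0}} j^{*}\cB
    \to j^{*}\cB \]
  have $(d+1)$-connective fibre.
\end{proof}

\begin{lemma}\label{lem:retract}
  Suppose that $j^{*}\cB$ is finitely presented and that there exists a
  finitely presented structure $\cA$ over $\cB$. Then there is a liftable
  structure $Q \to j^{*}\cB$ that has a section.
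\end{lemma}
\begin{proof}
  By Proposition~\ref{propn:approx}, $\cB$ is a filtered colimit of
  finitely presented structures. Since $j^{*}\cB$ is compact, we may
  replace $\cA$ by one of these and assume that $j^{*}\cA \to j^{*}\cB$ has
  a section. The same is then true for any structure through which
  $\cA \to \cB$ factors.

  Suppose $j^{*}(\cB/\cA)$ is $k$-connective, as it is for $k = 1$. By
  Proposition~\ref{propn:cot}, its $k$th homotopy sheaf is the lowest
  homotopy sheaf of the perfect module $L_{j^{*}\cB/j^{*}\cA}$, and so is
  of finite type. Applying Proposition~\ref{propn:perf}(i), without
  supports, to $\tau_{\geq k}(\cB/\cA)$, we find a $k$-connective perfect
  module $K$ and a map $K \to \cB/\cA$ that is surjective on $\pi_{k}$ over
  $X_{0}$. Construction~\ref{constr:cell} now gives a finitely presented
  structure $\cA''$ such that $j^{*}(\cB/\cA'')$ is $(k+1)$-connective.
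  After finitely many steps we reach a close structure.
\end{proof}

\begin{notation}
  For a structure $\cC$, we write $\Lambda\cC$ for the coequalizer of two
  copies of $\id_{\cC}$. This is the structure sheaf of the free loop
  space relative to $S$, and it has a canonical map $\Lambda\cC \to \cC$.
\end{notation}

Although $j^{*}\cB$ need not have a finitely presented extension, its
loop space always does:

\begin{lemma}\label{lem:mather}
  Under the hypotheses of Lemma~\ref{lem:retract}, the structure
  $\Lambda j^{*}\cB \to j^{*}\cB$ is the restriction of a finitely
  presented structure over $\cB$.
\end{lemma}
\begin{proof}
  Choose a liftable structure $r \colon Q \to j^{*}\cB$ with a section $s$.
  We work over $j^{*}\cB$. The coequalizer of $sr$ and $\id_{Q}$ is
  equivalent to the coequalizer $\Lambda j^{*}\cB$ of $rs$ and $\id$.
  Indeed, a map from either one to $T$ consists of maps $a \colon Q \to T$
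  and $b \colon j^{*}\cB \to T$ with homotopies $a \simeq br$ and
  $b \simeq as$. Now write $Q \simeq j^{*}\cA$ with $\cA$ close and finitely
  presented, and apply Lemma~\ref{lem:lift} with $\cA' = \cA$ and $u = sr$.
  The coequalizer of $v$ and $w$ is the required structure.
\end{proof}

\begin{propn}\label{propn:exist}
  For every structure $\cB$ on $Y_{0}$ there is a finitely presented
  structure over $\cB$.
\end{propn}
\begin{proof}
  Suppose first that $S = \Spec R$ and that $\cB$ is the structure sheaf of
  $\Spec B$. Choose a finite presentation of $\pi_{0}B$ over $\pi_{0}R$.
  We can then take the free $R$-algebra on the generators, with a $1$-cell
  attached for each relation.

  Next, consider an excision square $(U,V,W)$ for $Y_{0}$, and suppose we
  have finitely presented structures $\cA_{U} \to \cB|_{U}$ and
  $\cA_{V} \to \cB|_{V}$. By Proposition~\ref{propn:approx}, $\cB|_{U}$ is a
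  filtered colimit of finitely presented structures. Since $\cA_{V}|_{W}$
  is compact, after replacing $\cA_{U}$ by one of these we have a
  factorization
  \[ \cA_{V}|_{W} \to \cA_{U}|_{W} \to \cB|_{W}. \]
  Lemma~\ref{lem:interp} extends this to $\cA_{V} \to \cB' \to \cB|_{V}$. We
  apply Lemma~\ref{lem:mather} to $\cB'$ and the open subspace
  $W \subseteq V$. This gives a finitely presented structure over $\cB'$
  whose restriction to $W$ is $(\Lambda\cA_{U})|_{W}$, compatibly with the
  maps to $\cB|_{W}$. Gluing it to $\Lambda\cA_{U}$, we get a finitely
  presented structure over $\cB$.

  By Remark~\ref{rmk:scallop}, these two steps prove the result whenever
  $Y_{0} \to S$ factors through an affine space \'etale over $S$. The
  general case follows by pulling back to $Y_{0}$ a sequence of excision
  squares that builds $S$.
\end{proof}

\section{Extending Augmented Algebras}\label{sec:aug}
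In this section we show that, up to suspension, an augmented algebra
extends from an open subspace as soon as its module of indecomposables
does. Here $j \colon X \to Y$ is any open immersion of spaces.

\begin{notation}
  Let $\Aug(X)$ be the $\infty$-category of finitely presented augmented
  algebras on $X$ whose augmentation ideal is $1$-connective. It is
  pointed and has finite colimits, with suspension
  $\Sigma Q \simeq \cO_{X} \otimes_{Q} \cO_{X}$. For an augmented algebra
  $Q$ we write
  \[ N(Q) := \cO_{X} \otimes_{Q} L_{Q/\cO_{X}}. \]
  This module is perfect for $Q \in \Aug(X)$, and
  $N(\Sigma Q) \simeq N(Q)[1]$.
\end{notation}

\begin{propn}\label{propn:aug}
  In the animated case, assume that $X$ is the non-vanishing locus of a
  section $t$ of a line bundle $\cL$ on $Y$. Suppose $Q \in \Aug(X)$ and
  that $[N(Q)]$ lies in the image of $K_{0}(Y)$. Then for all sufficiently
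  large $m$, the algebra $\Sigma^{m}Q$ is the restriction of an object of
  $\Aug(Y)$.
\end{propn}

By Proposition~\ref{propn:perf}(ii) we can choose a perfect module
$\widetilde{N}$ on $Y$ that extends $N(Q)$. For large $m$ the module
$\widetilde{N}[m]$ is $1$-connective, so that
$\Sym(\widetilde{N}[m]) \in \Aug(Y)$. The spectral case of the proposition
is therefore a consequence of the next lemma.

\begin{lemma}\label{lem:free}
  In the spectral case, $\Sigma^{m}Q \simeq \Sym(N(Q)[m])$ for all
  sufficiently large $m$.
\end{lemma}
\begin{proof}
  Put $N := N(Q)$. The augmentation ideal $I_{m}$ of $\Sigma^{m}Q$ is
  $m$-connective. Apply Proposition~\ref{propn:cot}(ii) to the unit of
  $\Sigma^{m}Q$ and change base along the augmentation. We find that the
  fibre $F_{m}$ of the universal derivation $I_{m} \to N[m]$ is
  $2m$-connective. The obstruction to a section of this map lies in
  \[ \pi_{0}\Gamma(X, N^{\vee} \otimes F_{m}[1-m]). \]
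  This group vanishes for large $m$, since $N^{\vee}$ is bounded below and
  $X$ has finite cohomological dimension. A section gives a map
  $\Sym(N[m]) \to \Sigma^{m}Q$ in $\Aug(X)$ that is an equivalence on
  indecomposables. Its cotangent complex vanishes by
  Proposition~\ref{propn:cot}(iii), so it is an equivalence by
  Remark~\ref{rmk:cot}.
\end{proof}

For animated rings the estimate in Proposition~\ref{propn:cot}(ii) is too
weak for this argument. We will instead degenerate $Q$ to a free algebra,
using the derived deformation to the normal cone \cite{KR,Hek}. For the
rest of this section we work in the animated case.

\begin{constr}\label{constr:rees}
  The $\infty$-category of pairs $(R,Q)$, with $R$ a ring and $Q$ an
  augmented $R$-algebra, is freely generated under sifted colimits by the
  pairs where $R$ is a finitely generated polynomial ring over
  $\mathbb{Z}$ and $Q = R[x_{1},\ldots,x_{n}]$, with augmentation ideal
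  $I = (x_{1},\ldots,x_{n})$. For such a pair put
  \[ \Rees(Q) := \bigoplus_{i \in \mathbb{Z}} I^{\max(i,0)}s^{-i}
    = R[s, x_{1}/s, \ldots, x_{n}/s]. \]
  This is a graded augmented $R[s]$-algebra, with $s$ in weight $-1$. We
  extend $\Rees$ to all pairs by sifted colimits. It preserves finite
  coproducts of the generators, and hence all colimits. In particular it
  commutes with base change in $R$, so it is defined for augmented
  algebras on a space, and it preserves finite presentation. Moreover,
  $\pi_{0}\Rees(Q)$ depends only on $\pi_{0}R$ and $\pi_{0}Q$. By checking
  on the generators we get natural equivalences
  \[ \Rees(Q)[s^{-1}] \simeq Q[s^{\pm 1}], \qquad
    \Rees(Q)/s \simeq \Sym_{R}(N(Q)), \]
  \[ N(\Rees(Q)) \simeq R[s] \otimes_{R} N(Q), \]
  where $N(Q)$ has weight $1$. The last two are compatible modulo $s$.
\end{constr}

We need a graded version of Proposition~\ref{propn:lim}(ii).

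\begin{lemma}\label{lem:graded}
  For a $\mathbb{Z}$-graded algebra $\cR$ on $Y$, let
  $\Aug^{\mathrm{gr}}(\cR)$ be the $\infty$-category of graded augmented
  $\cR$-algebras with $1$-connective augmentation ideal and perfect
  cotangent complex. Then $\Aug^{\mathrm{gr}}$ preserves filtered colimits.
\end{lemma}
\begin{proof}
  By Remark~\ref{rmk:scallop} we may assume that $Y$ is affine. The
  corresponding statement for compact graded augmented algebras is formal,
  and the condition on $\pi_{0}$ descends to a finite stage. It therefore
  suffices to see that every $\cH \in \Aug^{\mathrm{gr}}(\cR)$ is compact as
  a graded $\cR$-algebra.

  Suppose $L_{\cH/\cR}$ has Tor-amplitude $\leq n$, with $n \geq 1$. Using
  Proposition~\ref{propn:cot}(ii), we can attach finitely many homogeneous
  cells of dimensions $1, \ldots, n-1$ to $\cR$ so as to get a map
  $\cH' \to \cH$ with $n$-connective cofibre. Then $L_{\cH/\cH'}$ is perfect,
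  $n$-connective and of Tor-amplitude $\leq n$. Hence $\pi_{n}(\cH/\cH')$ is
  a finitely generated projective module, and so it is a summand of a
  finite graded free module. Lift it to a graded projective $\cH'$-module
  $P$ and attach a cell along $P[n] \to \cH/\cH'$. The result is compact,
  and it is equivalent to $\cH$ by Remark~\ref{rmk:cot}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:aug} in the animated case]
  Replacing $Q$ by $\Sigma^{m}Q$, we may assume that $\widetilde{N}$ is
  $1$-connective, and we will extend $Q$ itself. Let
  $\cR_{a} := \Sym(\cL^{\otimes a})$, with generators in weight $-1$, and
  let $\cR$ be the colimit of the $\cR_{a}$ along multiplication by $t$. On
  $X$ all these algebras restrict to $\cO_{X}[s]$. The morphism $j$ is affine
  and $j_{*}\cO_{X} \simeq \colim_{a} \cL^{\otimes a}$, so
  \[ \cR \simeq \cO_{Y} \oplus \bigoplus_{i \geq 1} (j_{*}\cO_{X})s^{i}. \]
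  Thus Lemma~\ref{lem:patch} applies to $\cR \to \cO_{Y}$. Consider the graded  augmented $\cR$-algebra
  \[ \cH := \Sym(\widetilde{N}) \times_{j_{*}\Sym(N(Q))} j_{*}\Rees(Q). \]
  It satisfies $j^{*}\cH \simeq \Rees(Q)$ and
  $\cO_{Y} \otimes_{\cR} \cH \simeq \Sym(\widetilde{N})$.

  We claim that $\cH \in \Aug^{\mathrm{gr}}(\cR)$. The augmentation ideal $J$
  of $\Rees(Q)$ is $1$-connective, since $\pi_{0}Q \cong \pi_{0}\cO_{X}$. The
  augmentation ideal of $\cH$ is an extension of that of
  $\Sym(\widetilde{N})$ by a copy of $j_{*}J$, so it is also $1$-connective.
  Since indecomposables commute with base change,
  Lemma~\ref{lem:patch}(ii) gives
  \[ N(\cH) \simeq \widetilde{N} \times_{j_{*}N(Q)}
    j_{*}\bigl(\cO_{X}[s] \otimes N(Q)\bigr) \simeq \cR \otimes \widetilde{N}. \]
  Hence $L_{\cH/\cR}$ is perfect by Proposition~\ref{propn:cot}(iii), which
  proves the claim.

  By Lemma~\ref{lem:graded}, $\cH$ is the base change of some
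  $\cH_{a} \in \Aug^{\mathrm{gr}}(\cR_{a})$. As $\cR_{a} \to \cR$ is an
  equivalence over $X$, we still have $j^{*}\cH_{a} \simeq \Rees(Q)$. Now
  $\Spec_{Y}\cR_{a}$ is the total space of a line bundle, and the complement of
  its zero section is a $\mathbb{G}_{m}$-torsor over $Y$. Being graded, the
  restriction of $\cH_{a}$ to this torsor descends to an object
  $\cG \in \Aug(Y)$. Finally, $j^{*}\cG$ is the weight zero part of
  $\Rees(Q)[s^{-1}]$, which is $Q$.
\end{proof}

\section{The Obstruction to Finite Presentation}\label{sec:obs}
In this section we combine the previous two to prove
Theorem~\ref{thm:main}(ii). We then derive a version that refers only to
the classical space $Y_{0}$.

\begin{thm}\label{thm:obs}
  Let $\cB$ be a structure on $Y_{0}$, and let $X \subseteq Y$ be the
  $S$-spaces defined by $j^{*}\cB$ and $\cB$. Suppose that $X \to S$ is of
  finite presentation. In the animated case, suppose also that $X$ is the
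  non-vanishing locus of a section of a line bundle on $Y$. Then there is an
  $X$-equivalence $\cA \to \cB$ with $\cA$ finitely presented if and only if
  $[L_{X/S}]$ lies in the image of $K_{0}(Y) \to K_{0}(X)$.
\end{thm}
\begin{proof}
  If such an $\cA$ exists, then $\cB \otimes_{\cA} L_{\cA/S}$ is a perfect
  module that extends $L_{X/S}$.

  Conversely, suppose that $[L_{X/S}]$ extends. By
  Proposition~\ref{propn:exist} and Lemma~\ref{lem:retract}, there is a
  liftable structure $Q \simeq j^{*}\cA'$ such that $Q \to \cO_{X}$ has a
  section. The section is of finite presentation by Remark~\ref{rmk:cot},
  so it makes $Q$ an object of $\Aug(X)$. The transitivity sequence of the
  section gives
  \[ [N(Q)] = j^{*}[\cB \otimes_{\cA'} L_{\cA'/S}] - [L_{X/S}], \]
  and this class lies in the image of $K_{0}(Y)$.

  We next observe that $\Sigma^{2}Q$ is again liftable. Write $\vee$ for the
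  coproduct and $0$ for the zero object in $\Aug(X)$. The span formed by two
  zero maps $Q \to Q$ is the coproduct of the spans
  \[ (Q \leftarrow 0 \to 0), \qquad (0 \leftarrow Q \to 0), \qquad
    (0 \leftarrow 0 \to Q), \]
  so its pushout is $P := Q \vee \Sigma Q \vee Q$. The span formed by the two
  outer projections $P \to Q$ is the coproduct of the spans
  \[ (Q \xleftarrow{\id} Q \to 0), \qquad (0 \leftarrow \Sigma Q \to 0),
    \qquad (0 \leftarrow Q \xrightarrow{\id} Q), \]
  so its pushout is $\Sigma^{2}Q$. By Corollary~\ref{cor:pushout}, first $P$
  and then $\Sigma^{2}Q$ is liftable.

  It follows that $\Sigma^{m}Q$ is liftable for all even $m$. If $m$ is also
  large, then Proposition~\ref{propn:aug} applies. We thus have a close,
  finitely presented structure $\cC$ over $\cB$, an algebra $\cG \in \Aug(Y)$,
  and equivalences
  \[ j^{*}\cG \simeq \Sigma^{m}Q \simeq j^{*}\cC \]
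  over $j^{*}\cB$. By Remark~\ref{rmk:sharp} their composite extends to an
  $X$-equivalence $\cG \to \cC^{\sharp}$ over $\cB$. Form the pushout
  \[ \cH := \cC^{\sharp} \otimes_{\cG} \cB \]
  along the augmentation of $\cG$. The induced map $\cH \to \cB$ is an
  $X$-equivalence. The augmentation $\cG \to \cB$ is of finite presentation by
  Remark~\ref{rmk:cot}, so $\cH$ is finitely presented over $\cC^{\sharp}$.

  By Proposition~\ref{propn:approx}, $\cC^{\sharp}$ is a filtered colimit of
  finitely presented structures $\cC_{\alpha}$ such that each
  $\cC_{\alpha} \to \cC^{\sharp}$ is an $X$-equivalence. By
  Proposition~\ref{propn:lim}(ii) we have
  $\cH \simeq \cC^{\sharp} \otimes_{\cC_{\alpha}} \cA$ for some $\alpha$ and some
  finitely presented $\cC_{\alpha}$-algebra $\cA$. The map $\cA \to \cH$ is an
  isomorphism on $\pi_{0}$ and an equivalence over $X_{0}$, because
  $\cC_{\alpha} \to \cC^{\sharp}$ is. Hence $\cA$ is a finitely presented
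  structure and $\cA \to \cH \to \cB$ is an $X$-equivalence.
\end{proof}

\begin{cor}\label{cor:div}
  Let $X \to S$ be of finite presentation, and suppose that its truncation
  $X_{0}$ is identified over $S_{0}$ with the non-vanishing locus of a section
  $t_{0}$ of a line bundle $\cL_{0}$ on $Y_{0}$. Then $\cO_{X}$ extends to a
  finitely presented structure on $Y_{0}$ if and only if
  $[L_{X/S}|_{X_{0}}]$ lies in the image of $K_{0}(Y_{0}) \to K_{0}(X_{0})$.
\end{cor}
\begin{proof}
  The condition is necessary, as we see by restricting the cotangent complex
  of an extension to $Y_{0}$. For the converse, put
  \[ \cB := \cO_{Y_{0}} \times_{j_{*}\cO_{X_{0}}} j_{*}\cO_{X}. \]
  Since $j$ is affine, we have $\pi_{0}\cB \cong \cO_{Y_{0}}$ and
  $\pi_{i}\cB \cong j_{*}\pi_{i}\cO_{X}$ for $i > 0$. Thus $\cB$ is a structure
  that extends $\cO_{X}$, and Lemma~\ref{lem:patch} applies to
  $\cB \to \cO_{Y_{0}}$.

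  By Proposition~\ref{propn:perf}(ii) there is a perfect module on $Y_{0}$ that
  extends $L_{X/S}|_{X_{0}}$. Patching it with $L_{X/S}$ gives a bounded below
  $\cB$-module that extends $L_{X/S}$, and this is perfect by
  Proposition~\ref{propn:cot}(iii). In the same way, $(\cL_{0},t_{0})$ and
  $(\cO_{X},1)$ patch to a line bundle with a section whose non-vanishing locus
  is $X$. We can now apply Theorem~\ref{thm:obs}.
\end{proof}

\section{Compactifications}\label{sec:comp}
In this section we remove the obstruction by blowing up, and so prove
Theorem~\ref{thm:main}(i). The first step is a statement about classical
spaces, proved by the method of \cite[\S I.5.4]{RG}.

\begin{lemma}\label{lem:blowup}
  Let $T$ be a classical noetherian space, $U \subseteq T$ an open subspace,
  and $E$ a perfect module on $U$. Then there is a proper morphism
  $T' \to T$ that is an isomorphism over $U$, such that $U$ is the complement
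  of an effective Cartier divisor in $T'$ and $E$ extends to a perfect module
  on $T'$. If $T$ is a scheme, then so is $T'$.
\end{lemma}
\begin{proof}
  Replacing $T$ by the disjoint union of the schematic closures of the loci
  where $E$ has a given rank, we may assume that $E$ has constant rank. After
  blowing up the complement of $U$, we may assume that this is the support of
  an effective Cartier divisor. This remains true after further blow-ups with
  centre disjoint from $U$. By shifting, we may also assume that $E$ has
  Tor-amplitude in $[0,n]$.

  Choose an odd integer $m > n$. The class of $E \oplus E[m]$ is zero, so this
  module extends to a perfect module $F$ on $T$, and
  $\tau_{\leq n}F|_{U} \simeq E$. \'Etale locally we represent $F$ by a bounded
  complex $F_{\bullet}$ of finite free modules. Let $M$ be the cokernel of
  $F_{n+1} \to F_{n}$. Then $\tau_{\leq n}F$ is represented by
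  \[ M \to F_{n-1} \to F_{n-2} \to \cdots. \]
  Since $E$ has Tor-amplitude $\leq n$, the module $M|_{U}$ is locally free. Its
  rank $r$ is determined by
  $\rk E = (-1)^{n}r + \sum_{i<n}(-1)^{i}\rk F_{i}$. Two choices of
  $F_{\bullet}$ differ locally by contractible summands. These change $M$ only by
  a free summand, and change $r$ by the rank of that summand. The Fitting ideals
  $\Fit_{r}(M)$ therefore glue to an ideal on $T$, which is the unit ideal on
  $U$. Let $b \colon T' \to T$ be its blow-up.

  Let $M'$ be the underived pullback of $M$, and let $M'_{\mathrm{tors}}$ be its
  submodule of sections that vanish on $U$. Locally, $\Fit_{r}(M')$ is generated
  by a single minor $\delta$ of a presentation matrix, and $\delta$ is a unit on
  $U$. By Cramer's rule, $M'$ is then generated by $r$ elements modulo
  $\delta$-torsion. The resulting surjection $\cO^{r} \to M'/M'_{\mathrm{tors}}$
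  is an isomorphism over the schematically dense subspace $U$, and hence is an
  isomorphism.

  Since $b^{*}F_{n-1}$ has no non-zero sections that vanish on $U$, the module
  $M'_{\mathrm{tors}}$ is also the submodule of sections of $\pi_{n}b^{*}F$ that
  vanish on $U$. It is thus globally defined. The cofibre of
  $M'_{\mathrm{tors}}[n] \to \tau_{\leq n}b^{*}F$ extends $E$, and it is perfect,
  as it is locally represented by the complex
  \[ M'/M'_{\mathrm{tors}} \to b^{*}F_{n-1} \to b^{*}F_{n-2} \to \cdots. \qedhere \]
\end{proof}

\begin{thm}\label{thm:nagata}
  Every separated morphism of spaces $X \to S$ of finite presentation factors
  as an open immersion $X \hookrightarrow \overline{X}$ followed by a proper
  morphism of finite presentation. If $X$ and $S$ are schemes, then
  $\overline{X}$ can be taken to be a scheme.
\end{thm}
\begin{proof}
  By \cite[Theorem 1.2.2]{CLO}, $S_{0}$ is a cofiltered limit, with affine
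  transition maps, of classical spaces of finite type over $\mathbb{Z}$. Hence
  $X_{0} \to S_{0}$ is the classical base change of a separated morphism of finite
  type $U \to S'$ with $S'$ noetherian. We may also assume that
  $L_{X/S}|_{X_{0}}$ is the pullback of a perfect module $E$ on $U$.

  By the classical compactification theorem \cite[Theorem 1.2.1]{CLO}, $U$ is open
  in a proper $S'$-space $T$. Apply Lemma~\ref{lem:blowup}, and let $Y_{0}$ be the
  classical base change of $T'$ to $S_{0}$. Then $Y_{0} \to S_{0}$ is proper and of
  classical finite presentation, $X_{0}$ is the non-vanishing locus of a section of
  a line bundle on $Y_{0}$, and $L_{X/S}|_{X_{0}}$ extends to a perfect module on
  $Y_{0}$. Corollary~\ref{cor:div} gives an $S$-space $\overline{X}$ of finite
  presentation, with truncation $Y_{0}$, in which $X$ is open. It is proper because
  its truncation is.

  For schemes we use \cite[Appendix C]{TT} and \cite{Con} in place of \cite{CLO}.
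  Then $Y_{0}$ is a scheme, and hence so is $\overline{X}$.
\end{proof}

As in the classical case, the choice of a compactification is then
essentially harmless:

\begin{cor}
  The $\infty$-category of factorizations
  $X \hookrightarrow \overline{X} \to S$ as in Theorem~\ref{thm:nagata} is
  cofiltered, and in particular weakly contractible.
\end{cor}
\begin{proof}
  Given a finite diagram of such factorizations, let $P$ be its limit in
  $S$-spaces. Then $P \to S$ is proper and of finite presentation, and
  $X \to P$ is separated and of finite presentation. Applying
  Theorem~\ref{thm:nagata} to $X \to P$ gives a cone on the diagram.
\end{proof}

\section{Examples of the Obstruction}\label{sec:ex}
In this section we work out the obstruction in a few cases. In the first it
vanishes for a trivial reason.

\begin{example}[Blow-ups]
  Let $S$ be a space with $S_{0}$ noetherian, let $Y_{0} \to S_{0}$ be the
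  blow-up in any closed subspace, and let $X \subseteq S$ be the complement of the
  centre. Since $L_{X/S} \simeq 0$, Corollary~\ref{cor:div} shows that
  $Y_{0} \to S_{0}$ is the truncation of a morphism of finite presentation that is
  an equivalence over $X$.
\end{example}

From now on we work over $S = \Spec \mathbb{C}$, where the spectral and animated
cases agree. For a classical variety $Y$ with smooth locus $X$,
Theorem~\ref{thm:obs} says that $Y$ has a finitely presented structure that is
trivial over $X$ if and only if $[\Omega_{X}]$ lies in the image of $K_{0}(Y)$.

\begin{propn}
  A normal surface $Y$ has a finitely presented structure that is trivial over
  its smooth locus $X$ if and only if $Y$ is Gorenstein.
\end{propn}
\begin{proof}
  A normal surface is Cohen--Macaulay, so $Y$ is Gorenstein if and only if
  $\omega_{X}$ extends to a line bundle on $Y$. If $[\Omega_{X}]$ extends, then so
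  does its determinant $\omega_{X}$.

  Conversely, the class $[\Omega_{X}] - [\omega_{X}] - [\cO_{X}]$ has rank zero and
  trivial determinant. As $X$ is a smooth surface, it is therefore a linear
  combination of classes of closed points of $X$. These points are closed in $Y$,
  and their structure sheaves are perfect on $Y$. Hence $[\Omega_{X}]$ extends if
  $\omega_{X}$ does.
\end{proof}

In higher dimensions the determinant is not the only obstruction.

\begin{example}[Veronese cones]\label{ex:cone}
  Let $Y = \mathbb{A}^{n}/\{\pm 1\}$ with $n \geq 2$, so that $X$ is the complement
  of the vertex. Scaling gives an $\mathbb{A}^{1}$-homotopy from $X \to Y$ to a
  constant map. Since $X$ is smooth, it follows that the image of $K_{0}(Y)$ in
  $K_{0}(X)$ consists of the multiples of $1$. Let $\sigma$ be the class of the sign
  representation. The localization sequence in equivariant K-theory gives
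  \[ K_{0}(X) \cong \mathbb{Z}[\sigma]/(\sigma^{2}-1, (1-\sigma)^{n})
    \cong \mathbb{Z} \oplus \mathbb{Z}/2^{n-1}, \]
  where the summands are generated by $1$ and $1-\sigma$. We have
  $[\Omega_{X}] = n\sigma = n - n(1-\sigma)$, so the obstruction is the class of $n$
  modulo $2^{n-1}$. This is non-zero for all $n \geq 3$, although $Y$ is Gorenstein
  when $n$ is even. In particular, the projective closure of $Y$ does not underlie a
  finitely presented compactification of its own smooth locus.
\end{example}

\begin{cor}
  For $n \geq 3$, the smooth quasi-affine variety
  $X = (\mathbb{A}^{n} \setminus \{0\})/\{\pm 1\}$ is not open in any affine derived
  scheme of finite presentation over $\mathbb{C}$. In particular, the immersion
  $X \to \mathbb{A}^{n(n+1)/2}$ given by the quadratic monomials is quasi-finite,
  separated and of finite presentation, but it does not factor as an open immersion
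  followed by a finite morphism of finite presentation.
\end{cor}
\begin{proof}
  Suppose $X$ is open in an affine derived scheme $T$ of finite presentation. Since
  $X$ is classical, the inclusion factors through $Y = \Spec H^{0}(X,\cO_{X})$. The
  pullback of $L_{T}$ to $Y$ is then a perfect module that extends $\Omega_{X}$,
  contradicting Example~\ref{ex:cone}.
\end{proof}

\end{document}
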